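\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
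\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Kac--Moody Hessenberg varieties]{Kac--Moody Hessenberg varieties and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, Horiguchi, Masuda, Murai and Sato identified three real graded algebras attached to a lower ideal of a finite root system: a quotient defined by logarithmic derivations, the cohomology of the regular nilpotent Hessenberg variety, and the Weyl group invariants in the cohomology of the regular semisimple one. We remove the hypothesis that the root system is finite. For every Kac--Moody group and every Hessenberg space, the last two rings are isomorphic over the integers. Over the reals they are the cohomology of an algebra of logarithmic forms on the Tits cone.

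In affine type $A$ we prove more. For every Hessenberg space, the integral cohomology of the affine flag variety surjects onto that of the regular nilpotent Hessenberg variety, and we describe the resulting real algebra by difference equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between Hessenberg varieties and hyperplane arrangements when the root system is infinite. The definition of Hessenberg varieties \cite{DPS} makes sense for any Kac--Moody group. Already for loop groups it includes much studied affine Springer fibers, and the corresponding arrangements include those of Shi and Catalan.

Homology and cohomology have integer coefficients unless others are indicated.

Our model is the following theorem. Let $G$ be semisimple with Weyl group $W$, let $I$ be a lower ideal of positive roots, and let $H$ be the corresponding Hessenberg space. Let $\ft$ be dual to the real span of the roots, put $\CR=\mathrm{Sym}(\ft^*)$, and let $D(\A_I)$ be the module of logarithmic derivations of $\A_I=\{\ker\alpha\mid\alpha\in I\}$. For an invariant inner product $Q$, put $\mathfrak a(I)=\{\theta(Q)\mid\theta\in D(\A_I)\}$. Abe, Horiguchi, Masuda, Murai and Sato \cite[Theorems 1.1 and 1.4]{AHMMS} proved that
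\begin{equation}\label{eq:model}
\CR/\mathfrak a(I)\cong H^*(\Hess(N,H);\R)\cong H^*(\Hess(S,H);\R)^W
\end{equation}
for $N$ regular nilpotent and $S$ regular semisimple. They deduced that restriction from $H^*(G/B;\R)$ to the middle ring is onto, as Peterson had announced.

Now let $G$ be the Kac--Moody group of an arbitrary generalized Cartan matrix, not necessarily symmetrizable. Let $\g\supset\bb\supset\hh$ be its Lie algebra with the standard Borel and Cartan subalgebras, let $e_i,f_i$ $(1\le i\le n)$ be the Chevalley generators, and let $\Phi^+$ be the set of positive \emph{real} roots. A \textbf{Hessenberg space} is a $\bb$-submodule $H\subset\g$ containing $\bb$. It determines
\[
I=\{\alpha\in\Phi^+\mid\g_{-\alpha}\subset H\},\qquad
\Hess(x,H)=\{gB\in G/B\mid\Ad(g^{-1})x\in H\}.
\]
We take $N=e_1+\dots+e_n$, and any $S\in\hh$ on which no real root vanishes. We define $\ft$, $\CR$ and $\A_I$ as before. The set $I$ may be infinite.

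The left side of \eqref{eq:model} has to change, because the cohomology of $\Hess(N,H)$ need not come from $\CR$, or even from $G/B$ (Example~\ref{ex:D4}). The additional ingredient is the interior $C\subset\ft$ of the Tits cone. Let $\Omega^\bullet(C)$ be its smooth de Rham complex. Let $\mathcal K=\CR\otimes\bigwedge\ft^*$ be the Koszul complex, in which $\lambda\otimes1$ has degree $2$, $1\otimes\lambda$ has degree $1$, and $\partial(1\otimes\lambda)=\lambda\otimes1$ for $\lambda\in\ft^*$. The group $W$ acts on both. We define the algebra of \textbf{logarithmic forms}
\[
\CL(I)=\{\omega\in\Omega^\bullet(C)\otimes\mathcal K\mid
\omega-s_\alpha\omega\in\Omega^\bullet(C)\otimes\alpha\mathcal K\ \text{ for all }\alpha\in I\},
\]
where $\alpha$ is viewed in $\CR$. It is a differential graded subalgebra of $\Omega^\bullet(C)\otimes\mathcal K$.

\begin{theorem}\label{thm:log}
For every Kac--Moody group and every Hessenberg space, there is an isomorphism of graded algebras
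\[
H^*(\CL(I))\cong H^*(\Hess(N,H);\R).
\]
\end{theorem}

In finite type one may replace $\Omega^\bullet(C)$ by the constants. Then $\CL(I)$ becomes the Solomon--Terao complex \cite{SoT,AMMN}, and its cohomology is $\CR/\mathfrak a(I)$; see Remark~\ref{rem:finite}. Thus Theorem~\ref{thm:log} contains the first isomorphism of \eqref{eq:model}.

We turn to the semisimple case. Tymoczko's dot action \cite{Ty2} of $W$ on $H^*(\Hess(S,H))$ is defined in all types, and the second isomorphism of \eqref{eq:model} holds with no prime inverted.

\begin{theorem}\label{thm:inv}
For every Kac--Moody group and every Hessenberg space, there is an isomorphism of graded rings
\[
H^*(\Hess(N,H);\Z)\cong H^*(\Hess(S,H);\Z)^W
\]
which commutes with restriction from $H^*(G/B;\Z)$.
\end{theorem}

In untwisted affine type, with loop parameter $t$, one can take the Hessenberg space given by $t^{-m}$ times the Iwahori subalgebra. Then $\Hess(x,H)$ is the affine Springer fiber $\mathrm{Fl}_{t^mx}$, and we obtain the following.

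\begin{cor}\label{cor:springer}
Let $s$ be a regular element of the finite Cartan subalgebra and let $m\ge0$. Then $H^*(\mathrm{Fl}_{t^mN})\cong H^*(\mathrm{Fl}_{t^ms})^W$ as graded rings, where $W$ is the affine Weyl group.
\end{cor}

Our third theorem extends Peterson's surjectivity to affine type $A$.

\begin{theorem}\label{thm:A}
Let $G$ be of type $A_{n-1}^{(1)}$, $n\ge2$. For every Hessenberg space, the restriction map $H^*(G/B;\Z)\to H^*(\Hess(N,H);\Z)$ is surjective.
\end{theorem}

Over $\R$, the kernel consists of the leading forms of an explicit ideal (Theorem~\ref{thm:presentation}). Example~\ref{ex:D4} shows that Theorem~\ref{thm:A} needs a hypothesis on the type. We do not determine all the types in which it holds.

In finite type, generators of $\mathfrak a(I)$ were found in \cite{AHHM,AHMMS,EHNT}, and Abe and Zeng \cite{AZ} proved Theorem~\ref{thm:inv} for Peterson varieties of type $A$. Brosnan and Chow \cite{BrC} and B\u alibanu and Crooks \cite{BaC} compared regular and regular semisimple Hessenberg varieties by specialization, over fields of characteristic zero. Our map is also a specialization. Since $W$ is infinite and $\Hess(S,H)$ is usually singular, we use triangularity where these works use the local invariant cycle theorem.

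In affine type, the dimension of the complex invariants in Corollary~\ref{cor:springer} was computed in \cite{BBSV,BL}, in connection with the center of the small quantum group. Our spanning set for the coinvariants is in the spirit of the upper bound obtained there. For $m=1$ in type $A$, surjectivity onto these complex invariants is in \cite{BBSV}. Oblomkov and Yun \cite{OY} gave generators and relations for the rational equivariant cohomology of the homogeneous elliptic affine Springer fibers of $SL_n$. This includes the varieties $\mathrm{Fl}_{t^mN}$, and it is the closest predecessor of Theorems~\ref{thm:A} and~\ref{thm:presentation}. Our proof of surjectivity adapts the diagonal method of Ellingsrud--Str\o mme, Beauville and Markman \cite{ES,Be,M}.

The paper is arranged as follows. Section 2 recalls some general tools, and \S3 fixes notation and describes the regions of $\A_I$. In \S4 we set up the affine pavings that we need. In \S5 we study the dot action and prove a vanishing theorem for its group homology. Theorems~\ref{thm:inv} and~\ref{thm:log} are proved in \S6 and \S7, and \S8 treats affine type $A$.

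\section{Preliminaries}

\subsection{Pavings and equivariant cohomology}\label{ss:paving}
Let a torus $T$ act on a projective variety $Y$ paved by invariant affine spaces, each containing exactly one fixed point. The classes of the cell closures form a basis of $H_*(Y)$. The module $H_T^*(Y)$ is free over $H^*(BT)$, and its quotient by $H^{>0}(BT)$ is $H^*(Y)$. If $Y'$ is the complement of an open cell with fixed point $p$, then $H_T^*(Y)\to H_T^*(Y')$ is onto. Its kernel is freely generated by the Thom class of $p$, whose value at $p$ is the product of the tangent weights. In particular, restriction to the fixed points is injective.

\subsection{Contracting actions}\label{ss:contract}
A smooth affine variety which $\CC^*$ contracts to a point is an affine space, by the theorem of Bia\l ynicki-Birula.

Let $\CC^*$ act linearly on $V$ with negative weights, and let $\pi\colon\mathcal Y\to V$ be proper and equivariant. Then $H^*(\mathcal Y)\to H^*(\pi^{-1}(0))$ is an isomorphism, and the same holds for the preimage of a ball about $0$. Indeed, the action shows that the inclusions of these preimages are homotopy equivalences, and by properness they form a basis of neighborhoods of $\pi^{-1}(0)$.

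\subsection{Degeneracy loci}\label{ss:porteous}
Let $K^0\to K^1$ be a map of vector bundles on an irreducible projective variety of dimension $r=\rk K^1-\rk K^0+1$. Let $\Gamma$ be the determinantal scheme where the map fails to be injective. By the Thom--Porteous formula \cite[Theorem 14.4]{F}, the degree of $c_r(K^1-K^0)$ is $0$ if $\Gamma$ is empty, and is $1$ if $\Gamma$ is one reduced point of the smooth locus.

\section{Setting}

\subsection{Kac--Moody flag varieties}
We use the groups and flag varieties of \cite[Chapters VI and VII]{Ku}. Thus $\g$ is completed in the positive direction, $\bb=\hh\oplus\nn$, and $U=\exp\nn$. Let $\Delta=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots and let $\g_k$ be the part of $\g$ of height $k$. The torus $T$ with character lattice $\Z\Delta$ acts on $\g$ and on $X=G/B$. Let $\rho$ be its cocharacter with $\alpha_i(\rho)=1$ for all $i$. The fixed points of both $T$ and $\rho$ are the points $wB$, $w\in W$. We write $wH$ for $\Ad(w)H$, and put
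\[
\Inv(w)=\{\alpha\in\Phi^+\mid w\alpha<0\},\qquad \ell_I(w)=|\Inv(w)\cap I|.
\]
The cell $X_w=BwB/B$ is identified by $u\mapsto uwB$ with the group $U_w$ whose Lie algebra is $\nn_w=\bigoplus_{\alpha\in\Inv(w)}\g_{-w\alpha}$.

The letter $\Theta$ always denotes a finite lower set for the Bruhat order. Then $X_\Theta=\bigcup_{w\in\Theta}X_w$ is a projective variety, on which $B$ acts through a finite dimensional quotient. So does the minimal parabolic subgroup $P_i$ if $s_i\Theta=\Theta$, and for fixed $i$ such $\Theta$ are cofinal. We put $\Hess(x,H)_\Theta=\Hess(x,H)\cap X_\Theta$. The space $\Hess(x,H)$ is the direct limit of these projective varieties, and its homology is the direct limit of theirs.

\subsection{Regions of the arrangement}
Let $C_0\subset\ft$ be the fundamental chamber. The Tits cone $\bigcup_w w\overline{C_0}$ is convex, and $W$ acts properly on its interior $C$ \cite{V}. A \textbf{region} is a component of the complement of $\A_I$ in $C$. Put
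\[
\Des(w)=\{i\mid -w^{-1}\alpha_i\in\Phi^+\setminus I\},\qquad
W^I=\{w\in W\mid\Des(w)=\emptyset\}.
\]
Note that $w\in W^I$ if and only if $N\in wH$.

\begin{lemma}\label{lem:coset}
Let $J\subset\Des(w)$. Then $W_J$ is finite and $w$ is the longest element of $W_Jw$. If $u\in W_Jw$, $j\in J$ and $s_ju<u$, then $j\in\Des(u)$.
\end{lemma}

\begin{proof}
The first assertion holds for any set of left descents. Let $v$ be the shortest element of $W_Jw$, and let $\g_J$ be the Levi subalgebra. Since $v\bb\cap\g_J=\bb\cap\g_J$, the space $vH\cap\g_J$ is a Hessenberg space of $\g_J$. Hence $\{\gamma\in\Phi_J^+\mid v^{-1}\gamma\in I\}$ is a lower ideal. It contains no simple root, because $v^{-1}\Delta_J=-w^{-1}\Delta_J$, so it is empty. Finally, $s_ju<u$ implies $-u^{-1}\alpha_j\in v^{-1}\Phi_J^+$.
\end{proof}

In finite type the next statement is due to Sommers and Tymoczko \cite{STy}; compare \cite{DFHM} for Shi arrangements of Coxeter groups.

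\begin{prop}\label{prop:regions}
Each region contains exactly one chamber $w^{-1}C_0$ with $w\in W^I$. In particular, $W^I$ is finite if $I$ is finite.
\end{prop}

\begin{proof}
A minimal gallery crosses only the walls separating its ends. So two chambers lie in the same region exactly when they are connected by moves $w\to s_iw$ with $i\in\Des(w)$, and their inverses. The moves decrease length. By Lemma~\ref{lem:coset}, two moves $i,j$ from $w$ can both be continued to the shortest element of $W_{\{i,j\}}w$. By the diamond lemma, each region has a unique element admitting no move.
\end{proof}

\section{Regular nilpotent Hessenberg varieties}

We need the Kac--Moody form of the pavings in \cite{DPS,Ty1,P,GKM2}. The argument by smoothness and contraction goes back to \cite{DLP}. In finite type one has $[\bb,N]=\nn$, and the following weaker statement takes its place.

\begin{lemma}\label{lem:transverse}
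For every $w\in W$ we have $[\bb,N]+(\nn\cap w\bb)=\nn$.
\end{lemma}

\begin{proof}
Otherwise there are $k\ge1$ and a linear form $\phi\ne0$ on $\g_k$ vanishing on $[N,\g_{k-1}]$ and on $\g_k\cap w\bb$. Extend $\phi$ by zero to the other heights. The closed set
\[
\{gB\in\overline{X_w}\mid\phi(\Ad(g)\bb)=0\}
\]
contains $wB$ and is stable under the connected solvable group $\rho(\CC^*)\ltimes\exp(\CC N)$. By Borel's theorem it contains a fixed point, necessarily of the form $vB$ with $N\in v\bb$. This forces $v=1$. Hence $\phi(\bb)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cells}
\textup{(1)} The intersection $\Hess(N,H)\cap X_w$ is an affine space of dimension $\ell_I(w)$ if $w\in W^I$, and is empty otherwise.

\textup{(2)} For every $w$, the intersection $\Hess(S,H)\cap X_w$ is an affine space with tangent weights $-w\alpha$, $\alpha\in\Inv(w)\cap I$, at $wB$.
\end{prop}

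\begin{proof}
The space $V_w=\bb/(\bb\cap wH)$ has the weights $-w\alpha$, $\alpha\in\Inv(w)\setminus I$. For $x\in\bb$, the intersection $\Hess(x,H)\cap X_w$ is the zero set of
\begin{equation}\label{eq:F}
F_x\colon U_w\to V_w,\qquad u\mapsto\Ad(u^{-1})x.
\end{equation}
For $x=N$ or $S$ the zero scheme is stable under $\rho$, which contracts $U_w$ to $1$. It is therefore empty unless $x\in wH$. If $x\in wH$ and the differential $y\mapsto[x,y]$ at $1$ maps $\nn_w$ onto $V_w$, then the zero scheme is smooth at $1$, hence everywhere, and it is an affine space.

For $x=S$ the differential is onto with kernel $\nn_w\cap wH$, since no real root vanishes on $S$. Let $x=N$ and $w\in W^I$. By Lemma~\ref{lem:transverse}, bracketing with $N$ maps $\bb=\nn_w\oplus(\bb\cap w\bb)$ onto $V_w$. The second summand maps to zero, because $[N,w\bb]\subset wH$. So the differential is onto.
\end{proof}

\begin{rem}\label{rem:onlyI}
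The set $\Hess(N,H)$ depends only on $I$. Indeed, if $H$ and $H'$ give the same $I$, so does $H\cap H'$, and its cells are closed subsets of full dimension in those of $H$ and of $H'$.
\end{rem}

\section{Regular semisimple Hessenberg varieties}

\subsection{The GKM condition}
Put $R=\Z[\alpha_1,\dots,\alpha_n]=H^*(BT)$, and let $\eta_w$ be the product of the weights in Proposition~\ref{prop:cells}(2). Let $\CH(\Theta)$ be the ring of maps $\xi\colon\Theta\to R$ such that
\begin{equation}\label{eq:GKM}
\xi(w)-\xi(ws_\alpha)\in(w\alpha)\quad\text{whenever }\alpha\in I\text{ and }w,ws_\alpha\in\Theta.
\end{equation}
Put $\overline\CH(\Theta)=\CH(\Theta)/R_+\CH(\Theta)$. The following is the usual argument of GKM theory \cite{GKM,HHH}.

\begin{prop}\label{prop:GKM}
Restriction to the fixed points identifies $H_T^*(\Hess(S,H)_\Theta)$ with $\CH(\Theta)$. Hence $H^*(\Hess(S,H)_\Theta)=\overline\CH(\Theta)$, whatever the choice of $S$.
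\end{prop}

\begin{proof}
For $\alpha\in\Inv(w)\cap I$, the closure of $w\exp(\g_{-\alpha})B/B$ is a projective line in $\Hess(S,H)\cap\overline{X_w}$ joining $wB$ to $ws_\alpha B$. So the image lies in $\CH(\Theta)$. Conversely, let $w$ be maximal in $\Theta$, and let $\xi\in\CH(\Theta)$ vanish away from $w$. Then $\xi(w)$ is divisible by each factor of $\eta_w$. Real roots are primitive in $\Z\Delta$, so these factors are pairwise non-associate primes of $R$. Thus $\xi$ is a multiple of the Thom class of $wB$. Induction on $|\Theta|$ and \S\ref{ss:paving} finish the proof.
\end{proof}

\subsection{The $W$-action}
Let $\CH$ and $\overline\CH=H^*(\Hess(S,H))$ be the inverse limits of these rings, taken degree by degree. The dot action
\[
(u\xi)(w)=u(\xi(u^{-1}w))
\]
preserves \eqref{eq:GKM}. It defines an action of $W$ on $\CH$ and on its quotient $\overline\CH$, and an action of $s_i$ on $\CH(\Theta)$ and $\overline\CH(\Theta)$ when $s_i\Theta=\Theta$.

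Dually, $W$ acts on $M=H_*(\Hess(S,H))$. Let $c_w\in M$ be the class of the closure of the cell indexed by $w$. We write $M_\Theta$ and $M_{<w}$ for the spans of the $c_u$ with $u\in\Theta$ and with $u<w$. Thus $M_\Theta$ is dual to $\overline\CH(\Theta)$.

\begin{lemma}\label{lem:rankone}
Suppose that $s_i\Theta=\Theta$ and that $w$ is maximal in $\Theta$. Put $v=s_iw$ and $\Theta'=\Theta\setminus\{v,w\}$. Then $\Theta'$ is an $s_i$-stable lower set. If $i\notin\Des(w)$, then $s_i$ acts trivially on $M_\Theta/M_{\Theta'}$. If $i\in\Des(w)$, then $s_ic_v\in c_w+\Z c_v$ in this quotient.
\end{lemma}

\begin{proof}
If $v<u\in\Theta$, the lifting property gives $w\le\max(u,s_iu)$, so $u=w$. This proves the first assertion.

Put $\beta=v^{-1}\alpha_i$, so that $\Inv(w)=\Inv(v)\sqcup\{\beta\}$. Then $i\in\Des(w)$ means $\beta\notin I$. An element of the kernel of $\CH(\Theta)\to\CH(\Theta')$ has values $\xi(v)=a\eta_v$ and $\xi(w)=b\,s_i(\eta_v)$ with $a,b\in R$, and $s_i$ acts by $(a,b)\mapsto(s_ib,s_ia)$.

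If $\beta\notin I$, there is no further condition, and $s_i$ interchanges the basis vectors $(1,0)$ and $(0,1)$. The class $c_v$ takes the values $1$ and $0$ on them, and $c_w$ takes the value $1$ on $(0,1)$. Hence $s_ic_v\in c_w+\Z c_v$.

If $\beta\in I$, the remaining condition is $a\equiv b\pmod{\alpha_i}$, because $s_i(\eta_v)\equiv\eta_v\not\equiv0\pmod{\alpha_i}$. A basis is $(1,1)$, $(0,\alpha_i)$. The first vector is invariant, and the second is sent to $(0,\alpha_i)-\alpha_i(1,1)$. So the action is trivial modulo $R_+$.
\end{proof}

Taking $\Theta=\{u\mid u\le w\}$ gives
\begin{equation}\label{eq:raise}
s_i(c_{s_iw}+M_{<s_iw})\subset c_w+M_{<w}\qquad\text{for }i\in\Des(w).
\end{equation}
By induction on length we obtain the following.

\begin{cor}\label{cor:span}
The group of coinvariants $M_W$ is generated by the $c_w$ with $w\in W^I$.
\end{cor}

\subsection{Vanishing of group homology}
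The next proposition is automatic when $W$ is finite.

\begin{prop}\label{prop:vanish}
Put $M_\R=M\otimes\R$. Then $H_q(W;M_\R)=0$ for $q>0$.
\end{prop}

\begin{proof}
For $W_J$ finite, let $\epsilon_J\in\R W_J$ be the idempotent of the sign character. Consider the complex
\[
P_q(M_\R)=\bigoplus_{|J|=q,\ |W_J|<\infty}\epsilon_JM_\R,
\]
whose differential is the alternating sum of the inclusions $\epsilon_JM_\R\subset\epsilon_{J\setminus\{j\}}M_\R$. Filter $M_\R$ by the lengths of the indices of the $c_w$. We claim that
\begin{equation}\label{eq:gr}
\gr(\epsilon_JM_\R)=\mathrm{span}\{c_w\mid J\subset\Des(w)\}.
\end{equation}

Suppose that $\mu\ne0$ and $s_i\mu=-\mu$. Let $\Theta$ be the smallest $s_i$-stable lower set containing the support of $\mu$, and let $w$ be maximal in $\Theta$. By minimality, $\mu$ has nonzero image in the quotient of Lemma~\ref{lem:rankone}. Hence $i\in\Des(w)$, and this image is a multiple of $s_ic_v-c_v$, so $c_w$ occurs in $\mu$. Thus the support of $\mu$ contains all maximal elements of $\Theta$, and its longest elements are among them. This gives one inclusion in \eqref{eq:gr}.

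Conversely, let $J\subset\Des(w)$ and let $v$ be shortest in $W_Jw$. Lemma~\ref{lem:coset} and \eqref{eq:raise} give $uc_v\in c_{uv}+M_{<uv}$ for all $u\in W_J$. So the leading term of $\epsilon_Jc_v$ is a nonzero multiple of $c_w$. This proves \eqref{eq:gr}.

It follows that $\gr P_\bullet(M_\R)$ is the direct sum, over $w$, of the augmented chain complexes of the simplices with vertex sets $\Des(w)$. Hence $P_\bullet(M_\R)$ is exact in positive degrees. For $H=\bb$ we have $M_\R=\R W$, so $P_\bullet(\R W)$ is a projective resolution of the trivial right module. For general $H$, the complex $P_\bullet(M_\R)=P_\bullet(\R W)\otimes_WM_\R$ therefore computes $H_*(W;M_\R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}

Fix $\Theta$, put $V=\hh\oplus\g_{-1}$, and consider the proper family
\[
\mathcal Y=\{(y,p)\in V\times X_\Theta\mid p\in\Hess(N+y,H)\}\longrightarrow V.
\]
It is equivariant for the action $\tau(y,p)=(\tau^{-1}\Ad(\rho(\tau))y,\rho(\tau)p)$ of $\CC^*$, whose weights on $V$ are $-1$ and $-2$. By \S\ref{ss:contract}, each $a\in H^*(\Hess(N,H)_\Theta)$ extends uniquely to $\mathcal Y$. Let $a_y$ be the restriction of this extension to the fiber over $y$.

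Let $\hh^\circ\subset\hh$ be the set where no root, real or imaginary, vanishes. It is dense and path connected, being the complement of countably many complex hyperplanes. For $y\in\hh^\circ$, solving height by height gives a unique $u_y\in U$ with $\Ad(u_y)y=N+y$. Up to any given height, $u_y$ is a rational function of $y$ whose denominator is a product of roots. Translation by $u_y$ maps $\Hess(y,H)_\Theta$ onto $\Hess(N+y,H)_\Theta$. By Proposition~\ref{prop:GKM} we obtain ring homomorphisms
\[
\varphi_y\colon H^*(\Hess(N,H)_\Theta)\to\overline\CH(\Theta),\qquad a\mapsto u_y^*a_y.
\]
They are compatible with inclusions of lower sets. They commute with restriction from $X_\Theta$, since $U$ is connected.

\begin{lemma}\label{lem:invariant}
The map $\varphi=\varphi_y$ does not depend on $y$. If $s_i\Theta=\Theta$, its image is fixed by $s_i$.
\end{lemma}

\begin{proof}
Along a path $[0,1]\to\hh^\circ$, the varieties $\Hess(y,H)_\Theta$ form a proper family. Their equivariant cohomology groups are the stalks of a direct image sheaf on $[0,1]$; here one uses finite dimensional approximations to $BT$. Restriction to the fixed points maps this sheaf to the constant sheaf $R^\Theta$, and by Proposition~\ref{prop:GKM} identifies it with the constant subsheaf $\CH(\Theta)$. The corresponding sheaf of ordinary cohomology is therefore the constant sheaf $\overline\CH(\Theta)$. Since $u_y$ acts on $X_\Theta$ continuously in $y$, the classes $\varphi_y(a)$ come from one class on the total space. They form a section of this sheaf, so they are all equal.

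For the second assertion we use the identity
\[
\Ad(\exp cf_i)(N+y)=N+y-c\alpha_i^\vee+c(\alpha_i(y)-c)f_i\qquad(c\in\CC).
\]
The right side lies in $N+V$, and it equals $N+s_iy$ for $c=\alpha_i(y)$. Put $g=\exp(\alpha_i(y)f_i)$. Moving $c$ from $0$ to $\alpha_i(y)$ gives a homotopy of maps from the fiber over $y$ into $\mathcal Y$. Hence $g^*a_{s_iy}=a_y$.

The element $p=u_{s_iy}^{-1}gu_y\in P_i$ carries $y$ to $s_iy$. As no root vanishes on $y$, the Levi decomposition shows that the centralizer of $y$ in $P_i$ is the maximal torus. So $p$ is a representative of $s_i$. The map $p\colon\Hess(y,H)_\Theta\to\Hess(s_iy,H)_\Theta$ sends $wB$ to $s_iwB$ and twists the $T$-action by $s_i$, so $p^*$ is the dot action of $s_i$. Therefore
\[
s_i\varphi(a)=p^*u_{s_iy}^*a_{s_iy}=u_y^*g^*a_{s_iy}=\varphi(a).\qedhere
\]
\end{proof}

Dualizing and passing to the limit gives a map $\varphi_*\colon M\to H_*(\Hess(N,H))$ which factors through $M_W$. For $w\in W^I$, let $c_w^N$ be the class of the closure of $\Hess(N,H)\cap X_w$.

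\begin{lemma}\label{lem:triangular}
For $w\in W^I$, the difference $\varphi_*c_w-c_w^N$ is a combination of the $c_u^N$ with $u<w$.
\end{lemma}

\begin{proof}
Take $\Theta=\{u\mid u\le w\}$. Only the coefficient of $c_w^N$ in $\varphi_*c_w$ is in question. It equals $\langle\varphi(a),c_w\rangle$, where $a$ is the Thom class of the smooth point $wB$ of $\Hess(N,H)_\Theta$.

The map $F_N$ of \eqref{eq:F} is a submersion at $1$, and $X_w$ is open in $X_\Theta$. By the implicit function theorem, a neighborhood of $(0,wB)$ in $\mathcal Y|_\hh$ is biholomorphic over $\hh$ to $\mathbb D\times\mathbb B$, where $\mathbb D\subset\hh$ and $\mathbb B\subset\CC^{\ell_I(w)}$ are balls. The Thom class of the section $\mathbb D\times\{0\}$ is a class on $\mathcal Y|_{\mathbb D}$ extending $a$, and by \S\ref{ss:contract} it is the only one. So for $y\in\mathbb D\cap\hh^\circ$, the class $a_y$ is the Thom class of a point of $\Hess(N+y,H)\cap X_w$. Since $u_y$ preserves $X_w$, we get $\langle\varphi(a),c_w\rangle=1$.
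\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
In the sequence
\[
\bigoplus_{w\in W^I}\Z c_w\longrightarrow M_W\xrightarrow{\ \varphi_*\ }H_*(\Hess(N,H)),
\]
the first map is onto by Corollary~\ref{cor:span}, and the composite is bijective by Lemma~\ref{lem:triangular}. So both maps are bijective. Applying $\Hom(-,\Z)$ in each degree shows that the ring homomorphism $\varphi$ is an isomorphism onto $\overline\CH^W$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}

In this section $\CH$, $\overline\CH$ and $M$ are formed with real coefficients.

\begin{lemma}\label{lem:injective}
The complex $\Omega^\bullet(C)$ is an injective resolution of the trivial $\R W$-module.
\end{lemma}

\begin{proof}
It is a resolution because $C$ is convex. Since the action is proper, there is a smooth function $\chi$ on $C$ whose translates $w\chi$ form a locally finite partition of unity. Let $V'\subset V$ be $W$-modules and let $\phi\colon V'\to\Omega^q(C)$ be equivariant. If $\tilde\phi$ is any linear extension to $V$, then $v\mapsto\sum_ww(\chi\,\tilde\phi(w^{-1}v))$ is an equivariant extension.
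\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Each $\CH(\Theta)$ is free over $\CR$, so the Koszul differential gives exact sequences
\[
0\to\CH(\Theta)\otimes{\textstyle\bigwedge^n}\ft^*\to\dots\to\CH(\Theta)\otimes\ft^*\to\CH(\Theta)\to\overline\CH(\Theta)\to0.
\]
They are finite dimensional in each degree, and all duals and $\Hom$ spaces below are taken degree by degree. Dualizing and passing to the direct limit gives an exact sequence of $W$-modules
\begin{equation}\label{eq:Koszul}
0\to M\to M^0\to M^1\to\dots\to M^n\to0.
\end{equation}

An element of $\Hom(M^p,\Omega^q(C))$ is a map $\xi\colon W\to\Omega^q(C)\otimes\CR\otimes\bigwedge^p\ft^*$ satisfying \eqref{eq:GKM}. It is $W$-invariant exactly when $\xi(w)=w\omega$ for all $w$, where $\omega=\xi(1)$. For such $\xi$, condition \eqref{eq:GKM} says that $\omega-s_\alpha\omega$ is divisible by $\alpha$ for all $\alpha\in I$. Thus $\CL(I)$ is the total complex of the bounded double complex $\Hom_W(M^\bullet,\Omega^\bullet(C))$.

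By \eqref{eq:Koszul} and Lemma~\ref{lem:injective}, the natural map
\[
\CL(I)\longrightarrow\Hom_W(M,\Omega^\bullet(C))
\]
is a quasi-isomorphism. Its target is the algebra of invariant $\overline\CH$-valued forms on $C$, and the map is multiplicative because $\CH\otimes\bigwedge\ft^*\to\overline\CH$ is. By Lemma~\ref{lem:injective}, the cohomology of the target in form degree $q$ is $\mathrm{Ext}^q_{\R W}(M,\R)=H_q(W;M)^*$. This vanishes for $q>0$ by Proposition~\ref{prop:vanish}. For $q=0$ it is the algebra $\overline\CH^W$ of invariant constant functions. The isomorphism $M_W\cong H_*(\Hess(N,H);\R)$ of \S6 shows that $\varphi$ identifies this algebra with $H^*(\Hess(N,H);\R)$.
\end{proof}

\begin{rem}\label{rem:finite}
Let $W$ be finite. Then $\R$ is itself injective, so $\CL(I)$ is quasi-isomorphic to $\CL(I)\cap\mathcal K=\Hom_W(M^\bullet,\R)$, which is exact in positive exterior degree. Its term of exterior degree zero is $\CR$. For $\omega=\sum_kg_k\otimes\lambda_k\in\CR\otimes\ft^*$ we have
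\[
\omega-s_\alpha\omega\equiv\Big(\sum_kg_k\lambda_k(\alpha^\vee)\Big)\otimes\alpha\pmod{\alpha\mathcal K}.
\]
So, when $Q$ is used to identify $\ft^*$ with $\ft$, the term of exterior degree one is $D(\A_I)$, and the differential is $\theta\mapsto\frac12\theta(Q)$. Hence $H^*(\CL(I))=\CR/\mathfrak a(I)$, and we recover \eqref{eq:model}.
\end{rem}

\section{Surjectivity and explicit description in affine type $A$}

\subsection{Hessenberg functions}
Let $G$ be of type $A_{n-1}^{(1)}$ and put $t=z^n$. Then $X$ is the space of chains $\Lambda=(\Lambda_i)_{i\in\Z}$ of $\CC[[t]]$-lattices in $\CC((z))$ such that $\Lambda_i\subset\Lambda_{i+1}$ has codimension one, $\Lambda_{i-n}=t\Lambda_i$, and $\Lambda_0$ has relative index zero with respect to $\CC[[z]]$. The operator $N$ is multiplication by $z$. The group $W$ consists of the permutations of $\Z$ with $w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$. The point $wB$ is the chain $\Lambda^w$, where $\Lambda_i^w$ is the closed span of the $z^{-w(a)}$ with $a\le i$.

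Let $E_{ji}$ be the $\CC((t))$-linear matrix unit sending $z^{-i}$ to $z^{-j}$, so that $e_i=E_{i,i+1}$. The negative real root vectors are the $E_{ji}$ with $i<j$ and $i\not\equiv j\pmod n$. If one of them lies in $H$, so does every real root vector $E_{j'i'}$ with $i\le i'<j'\le j$. This is seen by bracketing with $E_{j'j}$ and $E_{ii'}$ in a suitable order. Hence either $I=\Phi^+$ and $\Hess(N,H)=X$, or $I$ is finite and is given by the inequalities $j\le h(i)$. Here $h\colon\Z\to\Z$ is a \textbf{Hessenberg function}: it is nondecreasing, $h(i)\ge i$, and $h(i+n)=h(i)+n$. We assume that we are in the second case. By Remark~\ref{rem:onlyI} and Proposition~\ref{prop:regions}, $\Hess(N,H)$ is the projective variety
\[
Y=\{\Lambda\in X\mid z\Lambda_i\subset\Lambda_{h(i)}\text{ for all }i\}.
\]
Choose $\Theta$ with $Y\subset X_\Theta$. Theorem~\ref{thm:A} follows from the next proposition, because $H^*(X)\to H^*(X_\Theta)$ is onto.

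\begin{prop}\label{prop:dual}
For each $w\in W^I$ there is $\tau_w\in H^{2\ell_I(w)}(X_\Theta)$ such that $\langle\tau_w,c_w^N\rangle=1$, and $\langle\tau_w,c_v^N\rangle=0$ unless $w\le v$.
\end{prop}

We fix $w$. The class $\tau_w$ will be the integral of a Chern class over a projective variety which compactifies a space of deformations of $N$.

\subsection{A complete family of pencils}
A \emph{parabolic bundle} is a rank $n$ bundle on the $t$-line $\PP^1$ with complete flags in the fibers at $0$ and $\infty$. We record it as a system of bundles $\CF_{i,j}$ $(i,j\in\Z)$. Increasing $i$ or $j$ by one enlarges the bundle by length one at $0$ or at $\infty$, respectively, and increasing it by $n$ twists the bundle by that point.

For $\Lambda\in X$, let $\CE^\Lambda_{i,j}$ be the sheaf of functions in $\CC(z)$ which are regular away from $0$ and $\infty$, lie in $\Lambda_i$ at $0$, and have a pole of order at most $j$ at $z=\infty$. We write $\CE^w$ when $\Lambda=\Lambda^w$. The degree of $\CE^\Lambda_{0,0}$ does not depend on $\Lambda$, and \emph{we require $\CF_{0,0}$ to have this degree for all parabolic bundles below}.

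Let $\sHom^0(\CF,\CE)$ be the sheaf of rational maps which carry each $\CF_{i,j}$ into $\CE_{i,j}$. Let $\sHom^1(\CF,\CE)$ be the larger sheaf of those which carry each $\CF_{i,j}$ into $\CE_{h(i),j+1}$. Both are vector bundles, and their formation commutes with base change. By the degree condition, a generically invertible global section of $\sHom^0$ is an isomorphism. A \emph{pencil} is a pair of parabolic bundles $\CF',\CF$ with global sections $\pa$ of $\sHom^1(\CF',\CF)$ and $\pb$ of $\sHom^0(\CF',\CF)$.

Let $\gl$ be the algebra of $\CC[t^{\pm1}]$-linear endomorphisms of $\CC[z^{\pm1}]$, graded by degree in $z$. In this subsection and the next, $w\bb$ and $wH$ denote the graded subspaces of $\gl$ carrying each $\Lambda^w_i$ into $\Lambda^w_i$ and into $\Lambda^w_{h(i)}$. The spaces of global sections of $\sHom^0(\CE^w,\CE^w)$ and $\sHom^1(\CE^w,\CE^w)$ are
\[
L^0=\gl_{\le0}\cap w\bb,\qquad L^1=\gl_{\le1}\cap wH.
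\]
Their first cohomology groups are $\gl/(\gl_{\le0}+w\bb)$ and $\gl/(\gl_{\le1}+wH)$. Since $\gl_1\subset wH$, these have dimensions $\ell(w)$ and $\ell(w)-\ell_I(w)$.

The centralizer of $N$ in $\gl$ is $\CC[z^{\pm1}]$, so its centralizer in $L^0$ is $\CC$. As for the Kostant slice, choose a graded subspace $\Sigma$ with
\[
L^1=[N,L^0]\oplus\Sigma,\qquad\Sigma\cap\gl_1=\CC e_n.
\]
The dimensions just computed give
\begin{equation}\label{eq:chi}
\chi(\sHom^1(\CE^w,\CE^w))-\chi(\sHom^0(\CE^w,\CE^w))=\dim\Sigma+\ell_I(w)-1.
\end{equation}

\begin{lemma}\label{lem:family}
There are an open neighborhood $Z^\circ$ of $N$ in $N+\Sigma$, a smooth projective compactification $Z$ of $Z^\circ$, and a family of pencils over $Z$ with the following properties.
\begin{enumerate}
\item Over $Z^\circ$ it is the family $\CF'=\CF=\CE^w$, $\pa=x$, $\pb=1$ $(x\in Z^\circ)$.
\item At every point of $Z$, the polynomial $\det(\lambda\pb-\pa)\in\CC(t)[\lambda]$, computed in any bases of the generic fibers, is nonzero.
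\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi\subset\CC[t^{\pm1}][\lambda]$ be the finite dimensional span of the characteristic polynomials $p_x$, $x\in N+\Sigma$. For $p=\sum_{k=0}^np_k\lambda^k\in\Pi$, consider the companion matrices
\begin{align*}
\pa_p(y_0,\dots,y_{n-1})&=(y_1,\dots,y_{n-1},-\textstyle\sum_{k<n}p_ky_k),\\
\pb_p(y_0,\dots,y_{n-1})&=(y_0,\dots,y_{n-2},p_ny_{n-1}).
\end{align*}
They satisfy $\det(\lambda\pb_p-\pa_p)=p$. On $\PP(\Pi)\times(\PP^1\setminus\{0,\infty\})$ they define maps from $\mathcal O^n$ to $\mathcal O^{n-1}\oplus\mathcal O_{\PP(\Pi)}(1)$. Let $\mathcal G'$ and $\mathcal G$ be these two bundles on $\PP(\Pi)\times\PP^1$, twisted by a large multiple of $[0]+[\infty]$.

Let $\mathrm{tr}\colon\CC(z)\to\CC(t)$ be the trace, and put
\[
\kappa_x=(\mathrm{tr},\ \mathrm{tr}\circ x,\ \dots,\ \mathrm{tr}\circ x^{n-1})\colon\CC(z)\to\CC(t)^n.
\]
This map is invertible for $x=N$, hence for $x$ in an open neighborhood $Z^\circ$. By the Cayley--Hamilton theorem, $\pb_{p_x}\kappa_xx=\pa_{p_x}\kappa_x$. For $x\in Z^\circ$, the maps $\kappa_x$ and $\pb_{p_x}\kappa_x$ embed $\CE^w_{0,0}$ in $\mathcal G'$ and $\mathcal G$ over $[p_x]$.

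Now consider triples $([p],\CF',\CF)$, where $\CF'$ and $\CF$ are parabolic bundles with $\CF'_{0,0}$ a subsheaf of $\mathcal G'|_{[p]}$ and $\CF_{0,0}$ a subsheaf of $\mathcal G|_{[p]}$. They form a projective scheme, namely a flag bundle over a fiber product of relative Quot schemes. We have constructed a morphism from $Z^\circ$ to this scheme. Let $Z$ be a smooth projective compactification to which it extends.

On $Z\times\PP^1$, the matrices $\pa_p$ and $\pb_p$ are rational sections of $\sHom^1(\CF',\CF)$ and $\sHom^0(\CF',\CF)$. They are regular on $Z^\circ\times\PP^1$, where they give the family in (1). They are also regular at a general point of each fiber $\{b\}\times\PP^1$, since there $\CF'=\mathcal G'$ and $\CF=\mathcal G$. Thus they are regular outside codimension two, hence everywhere. Property (2) holds because $p\ne0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}
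On $Z\times Y\times\PP^1$ we have a complex in degrees $0$ and $1$,
\begin{equation}\label{eq:complex}
\sHom^0(\CF,\CE^\Lambda)\to\sHom^1(\CF',\CE^\Lambda),\qquad\phi\mapsto\phi\pa-z\phi\pb.
\end{equation}
Let $\mathbb H^k(b,\Lambda)$ denote its hypercohomology on the fiber over $(b,\Lambda)\in Z\times Y$.

\begin{lemma}\label{lem:H2}
We have $\mathbb H^2(b,\Lambda)=0$. If $0\ne\phi\in\mathbb H^0(b,\Lambda)$, then $\pb$ and $\phi$ are isomorphisms of parabolic bundles.
\end{lemma}

\begin{proof}
At the generic point of $\PP^1$, the map \eqref{eq:complex} multiplies row vectors over $\CC(z)$ by $\pa-z\pb$. If this matrix is invertible, the map has zero kernel and torsion cokernel, so $\mathbb H^0=\mathbb H^2=0$.

Otherwise $\det(\lambda\pb-\pa)$ is a nonzero multiple of the minimal polynomial $\lambda^n-t$ of $z$. Then $\pb$ is generically invertible, so it is an isomorphism, and we may take $\pb=1$. Now $\pa$ and $z$ have the same irreducible characteristic polynomial, and every nonzero rational map intertwining them is generically invertible. This proves the assertion about $\phi$.

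By Serre duality, $(\mathbb H^2)^*$ consists of intertwiners $\psi\colon\CE^\Lambda\dashrightarrow\CF$ which are global sections of $(\sHom^1)^\vee\otimes\omega_{\PP^1}$. This sheaf is contained in $(\sHom^0)^\vee\otimes\omega_{\PP^1}$. The trace pairing and the form $dt/t$ identify the latter with the sheaf of maps carrying each $\CE^\Lambda_{i,j}$ into $\CF_{i-1,j-1}$. The target has smaller degree than the source, so $\psi$ cannot be generically invertible. Hence $\psi=0$.
\end{proof}

The derived direct image of \eqref{eq:complex} on $Z\times Y$ is therefore represented, compatibly with base change, by a map of vector bundles $K^0\to K^1$. By \eqref{eq:chi},
\[
r:=\rk K^1-\rk K^0+1=\dim Z+\ell_I(w).
\]
Let $\Gamma$ be the degeneracy scheme. Its points are those where $\mathbb H^0\ne0$.

\begin{lemma}\label{lem:locus}
Let $(b,\Lambda)\in\Gamma$ with $\Lambda\in X_u$. Then $w\le u$. If $u=w$, then $(b,\Lambda)=(N,\Lambda^w)$.
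\end{lemma}

\begin{proof}
Put $r_{ij}(u)=|\{a\le i\mid u(a)\ge-j\}|$. The orders at $z=0$ of the nonzero elements of $\Lambda_i$ are the integers $-u(a)$ with $a\le i$. Hence
\[
h^0(\CE^\Lambda_{i,j})=\dim(\Lambda_i\cap z^j\CC[z^{-1}])\le r_{ij}(u).
\]
If equality holds for all $i,j$, then $\Lambda_i$ contains each $z^{-u(a)}$ with $a\le i$, so $\Lambda=\Lambda^u$. By Lemma~\ref{lem:H2}, $\CE^\Lambda$ is isomorphic to the fiber of $\CF$ at $b$, which is a specialization of $\CE^w$. Semicontinuity gives $r_{ij}(w)\le h^0(\CE^\Lambda_{i,j})$. Thus $r_{ij}(w)\le r_{ij}(u)$ for all $i,j$, which means $w\le u$ by \cite[Theorem 8.3.7]{BB}. If $u=w$, it also follows that $\Lambda=\Lambda^w$.

It remains to show that $b=N$ in this case. Choose an arc $\mathrm{Spec}\,\CC[[s]]\to Z$ with closed point $b$ and generic point $x\in Z^\circ(\CC((s)))$. Along the arc $\pb$ is an isomorphism, and both fibers of $\CF$ are isomorphic to $\CE^w$. So $h^0(\sHom^0(\CF,\CE^w))$ is constant, and a nonzero $\phi\in\mathbb H^0(b,\Lambda^w)$ lifts to an isomorphism $\CF\cong\CE^w$ over the arc. This carries $\pa\pb^{-1}$ to an element $x'\in N+sL^1[[s]]$. Since $L^1=[N,L^0]\oplus\Sigma$, successive conjugations by elements of $1+s^kL^0$ allow us to assume that $x'\in N+s\Sigma[[s]]$. By construction, $xg=gx'$ for some unit $g$ of $L^0((s))$.

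Let subscripts denote homogeneous components in $\gl$. The component $g_0$ is an invertible diagonal matrix, and $x_1g_0=g_0x_1'$. In both $x_1$ and $x_1'$, the coefficients of $e_1,\dots,e_{n-1}$ equal $1$. So $g_0$ is a scalar, which we take to be $1$, and $x_1=x_1'$. Suppose that $g\ne1$, and let $g_k$ be the highest nonzero component of $g-1$, so that $k<0$. Then
\[
[x_1',g_k]=x'_{k+1}-x_{k+1}\in\Sigma((s)).
\]
But bracketing with $x_1'$ maps $L^0_k((s))$ injectively to $(L^1/\Sigma)((s))$, since modulo $s$ this map is bracketing with $N$. This is a contradiction. Hence $x=x'$, and the closed point of the arc is $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
The two terms of \eqref{eq:complex} are defined for all $\Lambda\in X_\Theta$. So the class $K^1-K^0$ is the restriction of a $K$-theory class $\mathbf K$ on $Z\times X_\Theta$. Let $\tau_w$ be the integral of $c_r(\mathbf K)$ over $Z$.

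Let $v\in W^I$ with $\ell_I(v)=\ell_I(w)$, and put $Y_v=Y\cap X_v$. Then $\langle\tau_w,c_v^N\rangle$ is the degree of $c_r(K^1-K^0)$ on $Z\times\overline{Y_v}$. By Lemma~\ref{lem:locus}, this variety misses $\Gamma$ unless $w\le v$. For $v=w$ it meets $\Gamma$ only in the smooth point $(N,\Lambda^w)$. By \S\ref{ss:porteous}, it suffices to show that this intersection is reduced.

A tangent vector to $Z\times Y_w$ at this point has the form $(N+\varepsilon\sigma,(1+\varepsilon\nu)\Lambda^w)$, where $\varepsilon^2=0$, $\sigma\in\Sigma$ and $\nu\in\nn_w$. Since $\mathbb H^0(N,\Lambda^w)=\CC$, the vector is tangent to $\Gamma$ exactly when the identity lifts to an intertwiner $1+\varepsilon\phi$. This means that
\[
\phi\in\gl_{\le0},\qquad\phi-\nu\in w\bb,\qquad\sigma=[N,\phi].
\]
The space $w\bb$ is graded, and $\nu$ has only components of positive degree. Hence $\nu\in w\bb\cap\nn_w=0$ and $\phi\in L^0$. Then $\sigma\in\Sigma\cap[N,L^0]=0$. This proves the proposition, and with it Theorem~\ref{thm:A}.
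\end{proof}

\subsection{The relations}
Put
\[
\mathcal P=\R[x_1,\dots,x_n]\big/\big(x_1+\dots+x_n-\tfrac{n(n+1)}2\big),
\]
and define $x_a$ for all $a\in\Z$ by $x_{a+n}=x_a+n$. Give $\mathcal P$ the smallest multiplicative filtration in which each $x_a$ has degree at most $1$ and $x_1^k+\dots+x_n^k$ has degree at most $k-1$ for $2\le k\le n$. For each $i$ put $d_i=h(i)-i+1$. There is a unique series $P_i(u)=u^{d_i}(1+\sum_{k\ge1}g_{i,k}u^{-k})$ with coefficients in $\mathcal P$ such that
\begin{equation}\label{eq:difference}
P_i(u)\prod_{i-n<a\le i}(u-x_a+1)=P_i(u+n)\prod_{h(i)-n<b\le h(i)}(u-x_b).
\end{equation}
Indeed, the two highest coefficients agree automatically, and the coefficient of $u^{d_i+n-k-1}$ expresses $nk\,g_{i,k}$ through the earlier $g_{i,j}$. Define
\[
\mathfrak a(h)=(g_{i,k}\mid1\le i\le n,\ k>d_i)\subset\mathcal P.
\]
The idea of cutting out the fixed points by difference equations and then passing to the associated graded ring is taken from \cite{OY}.

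\begin{theorem}\label{thm:presentation}
There is an isomorphism $H^*(X;\R)\cong\gr\mathcal P$ under which restriction to $Y$ has kernel $\gr\mathfrak a(h)$. Hence $H^*(Y;\R)\cong\gr(\mathcal P/\mathfrak a(h))$.
\end{theorem}

\begin{proof}
Restrict $\rho$-equivariant classes on $X$ to the fixed points and set the equivariant parameter equal to $1$. Let $F_k$ be the space of real functions on $W$ so obtained from classes of degree $2k$. By \S\ref{ss:paving}, $\gr F=H^*(X;\R)$.

We embed $\mathcal P$ in the functions on $W$ by $x_a(w)=w(a)$; these points are Zariski dense. Let $y_1,\dots,y_n\in\ft^*$ have sum zero and satisfy $y_a-y_{a+1}=\alpha_a$ for $a<n$. The function $w\mapsto wy_a$ satisfies \eqref{eq:GKM} for all real roots, and its value at $\rho$ is $\frac{n+1}2-x_a$. So $x_a\in F_1$. The polynomial $q_k=\sum_ay_a^k$ is $W$-invariant modulo $\delta=\alpha_1+\dots+\alpha_n$, and $\delta$ is prime to every real root. So $w\mapsto(wq_k-q_k)/\delta$ also satisfies \eqref{eq:GKM}, and $\sum_ax_a^k\in F_{k-1}$. Thus the filtration of $\mathcal P$ is contained in $F$.

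Take a homogeneous basis of the polynomials over the symmetric polynomials, and multiply it by the monomials in the power sums of degrees $2,\dots,n$. This gives a basis of $\mathcal P$, whose degree bounds have generating function
\[
\prod_{k=1}^{n-1}\frac{1+q+\dots+q^k}{1-q^k}.
\]
By Bott's formula \cite{Bo}, this equals $\sum_{w}q^{\ell(w)}$. Comparing dimensions shows that the two filtrations coincide.

In the same way, $H^*(Y;\R)$ is the associated graded ring of a filtration on the functions on $W^I$. By Theorem~\ref{thm:A} and Nakayama's lemma, restriction to $Y$ is onto in equivariant cohomology, so this filtration is the image of $F$. It remains to prove that $\mathfrak a(h)$ is the ideal of the finite set $W^I$.

Consider a complex point at which all $P_i$ are polynomials. The divisor of $P_i(u)/P_i(u+n)$ has degree zero on each coset of $n\Z$. By \eqref{eq:difference}, the multiset of the classes of $x_1,\dots,x_n$ in $\CC/n\Z$ is therefore invariant under adding $1$. Together with the prescribed sum, this forces $x_1,\dots,x_n$ to be integers distinct modulo $n$. So the point is some $w\in W$. For any $w\in W$, put $A=\{w(a)-1\mid a\le i\}$ and $A'=\{w(b)\mid b\le h(i)\}$. Uniqueness in \eqref{eq:difference} gives
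\[
P_i(u)=\prod_{c\in A'\setminus A}(u-c)\Big/\prod_{c\in A\setminus A'}(u-c).
\]
This is a polynomial exactly when $A\subset A'$, that is, when $z\Lambda_i^w\subset\Lambda^w_{h(i)}$. So the zero set of $\mathfrak a(h)$ is $W^I$.

Finally, let $(\dot x_a)$ be a tangent vector to the zero scheme. Then $g=\dot P_i/P_i$ is a rational function, and \eqref{eq:difference} gives
\[
g(u)-g(u+n)=\sum_a\frac{\dot x_a}{u-x_a+1}-\sum_b\frac{\dot x_b}{u-x_b}.
\]
The residues of the left side sum to zero on each coset of $n\Z$. Hence $\dot x_a=\dot x_b$ whenever $x_b\equiv x_a-1\pmod n$. So all $\dot x_a$ are equal, and they vanish because their sum does. The zero scheme is therefore reduced.
\end{proof}

\subsection{Dependence on the type}
The following example shows that $H^*(\CL(I))$ is not in general a quotient of $H^*(G/B;\R)$ by restriction.

\begin{example}\label{ex:D4}
Let $G$ be of type $D_4^{(1)}$, let $\mathrm{Gr}$ be its affine Grassmannian, and let $H$ be given by the lattice $t^{-1}\mathfrak{so}_8[[t]]$. Then $\Hess(N,H)$ is the preimage of a subvariety $Y'\subset\mathrm{Gr}$. By Propositions~\ref{prop:regions} and~\ref{prop:cells}, the cells of $Y'$ correspond to the dominant regions of the arrangement $\{\beta=0,\pm1\}$, where $\beta$ runs over the twelve positive roots of $D_4$. The dimension of a cell is the number of $\beta$ exceeding $1$ on its region.

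Let $\beta_0$ be the central simple root and $\beta_1,\beta_2,\beta_3$ the outer ones. At the point $(\beta_0,\beta_1,\beta_2,\beta_3)=(\frac25,\frac25,\frac45,2)$, the positive roots less than $1$ are $\beta_0,\beta_1,\beta_2,\beta_0+\beta_1$. So this point gives a cell of dimension $8$ with trivial stabilizer in the triality group $\mathfrak S_3$. This group fixes $N$ and $H$, and hence $H^{16}(Y';\R)$ contains its sign representation.

On the other hand, $H^*(\mathrm{Gr};\R)$ is a polynomial ring on generators of degrees $2,6,6,10$, transgressed from the basic invariants of degrees $2,4,4,6$. Triality fixes the first and last generators, and acts on the middle two by its two dimensional irreducible representation $E$. In degree $16$ only $\mathrm{Sym}^kE$ with $k\le2$ occurs, so the sign representation does not. Thus restriction from $\mathrm{Gr}$ to $Y'$ is not onto. Integration along the fibers of $G/B\to\mathrm{Gr}$ shows that restriction from $G/B$ to $\Hess(N,H)$ is not onto either.
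\end{example}

\end{document}
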